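\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\CC{\mathbb{C}}
\def\CCI{\hat{\mathbb{C}}}
\def\NN{\mathbb{N}}
\def\DD{\mathbb{D}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\g{\gamma}
\def\G{\Gamma}
\def\GN{\Gamma^{\mathbb{N}}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Postcritically bounded polynomial semigroups without semi-hyperbolicity:
classification of random Julia sets, and basins which are H\"older but not John
\footnote{2020 Mathematics Subject Classification. 37F10, 37F12, 30C20.
Keywords: polynomial semigroup, random complex dynamics, Julia set, John domain, H\"older domain.}}
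\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Julia sets $J_\g$ of i.i.d.\ random sequences $\g$ taken from a compact family of polynomials which generates a postcritically bounded semigroup $G$. Sumi divided the semi-hyperbolic semigroups of this kind into three classes. We obtain a trichotomy for the almost sure behavior with no hyperbolicity assumption. In particular, if $J(G)$ is disconnected, then almost every $J_\g$ is a Jordan curve, and it is not a quasicircle unless $G$ is hyperbolic and all the $J_\g$ are uniform quasicircles. Two further results are behind this. First, unless some postcritical point lies on almost every $J_\g$, the basin of infinity is almost surely a H\"older domain, so that $J_\g$ is locally connected. Second, if the basin of infinity is a John domain for a single sequence with dense shift orbit, then $G$ is semi-hyperbolic. An example with two logistic maps shows that, without semi-hyperbolicity, the class can depend on the probabilities given to the generators.
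\end{abstract}

\section{Introduction}\label{Intro}
This paper is about semigroups of polynomials whose finite critical orbits stay in a bounded part of the plane, and about the Julia sets of random sequences of their generators. Its starting point is the classification theorem of H.~Sumi \cite{SIII}.

The iteration theory of Fatou and Julia (see \cite{M}) has two closely related extensions in which several maps act at once. One is the theory of rational semigroups, which goes back to Hinkkanen and Martin \cite{HM} and to Gong and Ren \cite{GR}. The other is random iteration, which goes back to Forn{\ae}ss and Sibony \cite{FS}; see also \cite{J,Se}. We recall the basic objects.

\begin{df}
A {\bf polynomial semigroup} $G$ is a set of non-constant polynomials closed under composition. Its {\bf Fatou set} $F(G)$ is the largest open subset of the Riemann sphere $\CCI$ on which $G$ is normal, and its {\bf Julia set} is $J(G):=\CCI\setminus F(G)$. We write $CV^*(g)$ for the set of finite critical values of $g$, and $P^*(G)$ for the closure in $\CC$ of $\bigcup_{g\in G}CV^*(g)$. We denote by $\mathcal G$ the class of those $G$ for which $P^*(G)$ is bounded and all elements have degree at least two.
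\end{df}

\begin{df}
A semigroup $G\in\mathcal G$ is {\bf hyperbolic} if $P^*(G)\cup\{\infty\}\subset F(G)$. It is {\bf semi-hyperbolic} if there are $r>0$ and $N\in\NN$ with the following property: for each $g\in G$ and each spherical disk $B$ of radius $r$ centered on $J(G)$, the map $g$ has degree at most $N$ on every component of $g^{-1}(B)$.
\end{df}

Let $G\in\mathcal G$ be generated by a compact family $\G$. Each sequence $\g\in\GN$ has a connected Julia set $J_\g$ and a basin of infinity $A_\g$. (These and the other terms below are defined in Section~\ref{Main}.) The main theorem of \cite{SIII} reads as follows.

\begin{thm}[Sumi {\cite[Theorem 2.19]{SIII}}]\label{sumi}
If $G$ is semi-hyperbolic, then it belongs to exactly one of the following classes.
\begin{itemize}
\item[\rm(I)] $G$ is hyperbolic, and all $J_\g$ are $K$-quasicircles with the same $K$.
\item[\rm(II)] For all $\g$ in a residual set, which has full measure for every i.i.d.\ law with support $\G$, the set $J_\g$ is a Jordan curve but not a quasicircle, its exterior is a John domain, and its interior is not. For a dense set of $\g$, the set $J_\g$ is not a Jordan curve. Some two sets $J_\alpha$, $J_\beta$ are disjoint.
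\item[\rm(III)] For a dense set of $\g$, the set $J_\g$ is not a Jordan curve. Any two sets $J_\alpha$, $J_\beta$ meet, and $J(G)$ is arcwise connected.
\end{itemize}
\end{thm}

Semi-hyperbolicity excludes parabolic points, Siegel disks, Cremer points and recurrent critical points in the Julia set, for every element of $G$. It enters the proof of Theorem~\ref{sumi} through the continuity of $\g\mapsto J_\g$ and through the John property of $A_\g$ (\cite{S06}), which supplies local connectivity. Both fail in general. In \cite{SII}, Sumi proved without semi-hyperbolicity that if $J(G)$ is disconnected, then almost every $J_\g$ has zero area and exactly one bounded complementary component. The result of \cite{SII} that almost every $J_\g$ is a Jordan curve but not a quasicircle still assumes semi-hyperbolicity, and we know of no later work which removes this assumption.

\begin{ques}\label{q1}
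Suppose only that $J(G)$ is disconnected. Is almost every $J_\g$ a Jordan curve, even if some generators have Julia sets which are not locally connected?
\end{ques}

\begin{prob}
Find the form which Theorem~\ref{sumi} takes for an arbitrary compactly generated $G\in\mathcal G$.
\end{prob}

We show that the answer to Question~\ref{q1} is yes (Corollary~\ref{maincor}), and we give a trichotomy for all compactly generated $G\in\mathcal G$ and all i.i.d.\ laws (Theorem~\ref{mainA}). Either $G$ is in class (I); or almost every $J_\g$ is a Jordan curve but not a quasicircle; or almost no $J_\g$ is a Jordan curve, almost every two of them meet, and $J(G)$ is connected. Moreover, in all three cases $A_\g$ is almost surely a H\"older domain, unless some point of $P^*(G)$ lies on almost every $J_\g$ (Theorem~\ref{mainB}).

Some parts of Theorem~\ref{sumi} cannot be carried over. The John property of a typical $A_\g$ turns out to be {\em equivalent} to semi-hyperbolicity (Theorem~\ref{mainC}). For a single polynomial this is a theorem of Carleson, Jones and Yoccoz \cite{CJY}; see also Rivera-Letelier \cite{RL}. For semigroups, it is the converse of the result of \cite{S06}. Furthermore, the class may depend on the law and not just on its support, and the almost sure behavior may differ from the Baire generic behavior (Example~\ref{exlog}).

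The key to Theorem~\ref{mainB} is that the random maps contract on average along $P^*(G)$. The critical values created in the past therefore gather into few clusters. The Julia set depends only on the future, and so it misses all these clusters at a positive proportion of times. The passage from such times to the H\"older property is modeled on the theory of topological Collet--Eckmann maps \cite{GS,PR}. The keys to Theorem~\ref{mainC} are a discriminant identity, which carries the John condition from one fiber to all later fibers with uniform constants, and a count of the close encounters of an external ray with critical points.

The results are stated in Section~\ref{Main}. Section~\ref{Tools} collects tools, Section~\ref{Proofs} contains the proofs, and the examples are worked out in Section~\ref{Const}.

\section{Main results}\label{Main}
Let $\mathrm{Poly}_{\deg\ge2}$ be the space of polynomials of degree at least two, with the topology of uniform convergence on $\CCI$. {\em From now on, $\G$ is a non-empty compact subset of $\mathrm{Poly}_{\deg\ge2}$, $G$ is the semigroup generated by $\G$, and $G\in\mathcal G$.} We write $D(z,r)$ for an open Euclidean disk, and $\DD:=D(0,1)$.

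\begin{df}
Let $\sigma$ be the shift on $\GN$. For $\g=(\g_1,\g_2,\dots)\in\GN$ we put $f_{\g,n}:=\g_n\circ\dots\circ\g_1$ and $f_{\g,0}:=\mathrm{id}$. We set
\[
K_\g:=\{z\in\CC\mid (f_{\g,n}(z))_n\text{ is bounded}\},\qquad
A_\g:=\CCI\setminus K_\g,\qquad J_\g:=\partial K_\g .
\]
The set $J_\g$ is also the set of non-normality of $(f_{\g,n})_n$. We denote by $\hat J_\g$ the fiber over $\g$ of the closure of $\bigcup_\omega\{\omega\}\times J_\omega$ in $\GN\times\CCI$. Finally, $\hat K(G):=\bigcap_\g K_\g$.
\end{df}

If $G$ is semi-hyperbolic, then $\hat J_\g=J_\g$, because $\g\mapsto J_\g$ is continuous.

\begin{df}
Let $\tau$ be a Borel probability measure with support $\G$. We denote by $\tilde\tau$ the completed product measure $\tau^{\otimes\NN}$; ``almost every $\g$'' refers to this measure. We denote by $\mathcal D$ the set of $\g\in\GN$ whose $\sigma$-orbit is dense. The set $\mathcal D$ is residual, and $\tilde\tau(\mathcal D)=1$ for every such $\tau$.
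\end{df}

\begin{df}
A {\bf $K$-quasicircle} is the image of a circle under a $K$-quasiconformal homeomorphism of $\CCI$. A domain $V$ with $\partial V\subset\CC$ is a {\bf John domain} if there are $c>0$ and $z_0\in V$ (with $z_0=\infty$ if $\infty\in V$) such that each $z_1\in V$ is joined to $z_0$ by an arc in $V$ along which $\dist(z,\partial V)\ge c|z-z_1|$. The basin $A_\g$ is a {\bf H\"older domain} if a conformal map $\CCI\setminus\overline\DD\to A_\g$ fixing $\infty$ extends H\"older continuously to $\{1\le|\zeta|\le2\}$.
\end{df}

Our first result is the classification.

\begin{thm}\label{mainA}
Let $\tau$ be any Borel probability measure with support $\G$. Then exactly one of the following holds.
\begin{enumerate}
\item\label{A1} $G$ is hyperbolic, and there is $K\ge1$ such that $J_\g$ is a $K$-quasicircle for every $\g\in\GN$.
\item\label{A2} For almost every $\g$, the set $J_\g$ is a Jordan curve but not a quasicircle. For almost every $\g$, the basin $A_\g$ is a John domain if and only if $G$ is semi-hyperbolic. If $G$ is semi-hyperbolic, or if at least one $J_\omega$ is not a Jordan curve, then for almost every $\g$ the bounded component of $\CC\setminus J_\g$ is not a John domain.
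\item\label{A3} For almost every $\g$, the set $J_\g$ is not a Jordan curve. We have $J_\alpha\cap J_\beta\ne\emptyset$ for $\tilde\tau\otimes\tilde\tau$-almost every $(\alpha,\beta)$, and $\hat J_\alpha\cap\hat J_\beta\neq\emptyset$ for every $(\alpha,\beta)$. The set $J(G)$ is connected.
\end{enumerate}
\end{thm}

The next result gives regularity of random Julia sets, whether or not they are Jordan curves.

\begin{thm}\label{mainB}
Let $\tau$ have support $\G$, and suppose that
\begin{equation}\tag{F}
\tilde\tau(\{\g\mid z\in J_\g\})<1\quad\text{for each }z\in P^*(G).
\end{equation}
Then for almost every $\g$, the basin $A_\g$ is a H\"older domain, and in particular $J_\g$ is locally connected. Moreover, either $J_\g$ is a Jordan curve for almost every $\g$, or $\CC\setminus J_\g$ has infinitely many components for almost every $\g$.
\end{thm}

\begin{cor}\label{maincor}
Let $\tau$ have support $\G$. Suppose that $J(G)$ is disconnected, or that $\hat J_\alpha\cap\hat J_\beta=\emptyset$ for some pair $(\alpha,\beta)$, or that $J_\alpha\cap J_\beta=\emptyset$ for a set of pairs of positive measure. Then for almost every $\g$, the set $J_\g$ is a Jordan curve and $A_\g$ is a H\"older domain.
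\end{cor}

\begin{rem}
Condition (F) cannot be dropped from Theorem~\ref{mainB}, as the Dirac mass at a Cremer quadratic polynomial shows. It holds for every $\tau$ if each point of $P^*(G)$ is sent into $F(G)$ by some element of $G$. In particular, it holds if the kernel Julia set $\bigcap_{g\in G}g^{-1}(J(G))$ of \cite{S11} is empty. It can also hold when $P^*(G)\subset J(G)$ (Example~\ref{exlog}). By \cite{SS} and \cite{JS}, under (F) almost every $J_\g$ has Hausdorff dimension less than two and is conformally removable.
\end{rem}

The following theorem involves no measure. It says that the geometry of one fiber with dense orbit controls the whole semigroup.

\begin{thm}\label{mainC}
Let $\g\in\mathcal D$.
\begin{enumerate}
\item\label{C1} $A_\g$ is a John domain if and only if $G$ is semi-hyperbolic.
\item\label{C2} If $J_\g$ is a Jordan curve whose interior is a John domain, then $J_\omega$ is a Jordan curve for every $\omega\in\GN$.
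\item\label{C3} $J_\g$ is a quasicircle if and only if statement \ref{A1} of Theorem~\ref{mainA} holds.
\end{enumerate}
\end{thm}

The ``if'' part of statement \ref{C1} is due to Sumi \cite[Theorem 1.12]{S06}.

\begin{ex}\label{exsiegel}
Let $\G=\{e^{2\pi i\theta}z+z^2,\ az^3\}$, where $\theta$ is the golden mean and $a\neq0$ is small. For every $\tau$ with support $\G$, almost every $J_\g$ is a Jordan curve, its exterior is a H\"older domain, and {\em neither} of its two sides is a John domain.
\end{ex}

\begin{ex}\label{exlog}
Let $h_1(z)=4z(1-z)$, $h_2(z)=\frac14z(1-z)$, and $\tau=(1-p)\delta_{h_1}+p\delta_{h_2}$ with $0<p<1$. If $p>1/2$, then (F) and statement \ref{A2} of Theorem~\ref{mainA} hold. If $p\le1/2$, then statement \ref{A3} holds. For a residual set of $\g$, the set $K_\g$ has empty interior. This semigroup belongs to none of the classes (I), (II), (III).
\end{ex}

\begin{rem}
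We leave two questions open. Suppose that $\inte K_\g$ is non-empty and connected for almost every $\g$. Then $J_\g$ is almost surely a Jordan curve if (F) holds (Theorem~\ref{mainB}) or if $G$ is semi-hyperbolic (\cite{SIII}); we do not know whether this is always so. We also do not know whether, when $J(G)$ is disconnected, $J_\g$ is a Jordan curve for a residual set of $\g$.
\end{rem}

\section{Tools}\label{Tools}
We write $P:=P^*(G)$ and $d:=\max_{h\in\G}\deg h$. The set $P$ is compact and non-empty, $g(P)\subset P$ for all $g\in G$, and $P\subset\hat K(G)$. Also, $K_\g=f_{\g,n}^{-1}(K_{\sigma^n\g})$, and the same relation holds for interiors and boundaries. We write $J_\beta<J_\alpha$ if $J_\beta$ lies in a bounded component of $\CC\setminus J_\alpha$. That component is simply connected, so it then contains $K_\beta$.

\subsection{Fundamental properties of fiberwise Julia sets}

\begin{lem}[{\cite[Lemmas 3.4, 3.5, 3.6, 3.9, 4.4]{SIII}}]\label{basic}\
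\begin{enumerate}
\item\label{b1} $J_\g$ and $\hat J_\g$ are non-degenerate continua, and $A_\g$ is a simply connected domain. If $\inte K_\g\ne\emptyset$, then $J_\g=\partial(\inte K_\g)$.
\item\label{b2} If $\g^k\to\g$, then $\dist(z,J_{\g^k})\to0$ for each $z\in J_\g$.
\item\label{b3} $J(G)=\bigcup_\g\hat J_\g$.
\item\label{b4} If $J_\alpha\cap J_\beta=\emptyset$, then $J_\alpha<J_\beta$ or $J_\beta<J_\alpha$.
\item\label{b5} If $J_\g$ is a Jordan curve, then each $J_{\sigma^n\g}$ is a Jordan curve disjoint from $CV^*(f_{\g,n})$.
\end{enumerate}
\end{lem}

The Green function of $A_\g$ is $H_\g=\lim_n(\deg f_{\g,n})^{-1}\log^+|f_{\g,n}|$, and $H_\g(z)-\log^+|z|$ is bounded uniformly in $\g$ and $z$ (see \cite{J,Se}). We fix $R>2$ such that
\[
|h(z)|\ge2|z|\quad\text{and}\quad H_\g(z)>1\qquad(|z|\ge R/2,\ h\in\G,\ \g\in\GN).
\]
Thus $K_\g\subset D(0,R/2)$, and the set $\{(\g,z)\mid z\in K_\g\}$ is closed.

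Let $\psi_\g:\CCI\setminus\overline\DD\to A_\g$ be conformal with $\psi_\g(\infty)=\infty$, so that $H_\g(\psi_\g(\zeta))=\log|\zeta|$. By a {\bf ray of $\g$} we mean a curve
\[
z(s)=\psi_\g\bigl(\exp(e^{-s}+i\theta)\bigr),\qquad 0\le s<\infty .
\]
Let $D=\deg f_{\g,n}$. In the coordinates $\psi_\g$ and $\psi_{\sigma^n\g}$, the map $f_{\g,n}$ is $\zeta\mapsto c\zeta^D$ with $|c|=1$. Hence $s\mapsto f_{\g,n}(z(s+\log D))$ is a ray of $\sigma^n\g$, and every ray of $\sigma^n\g$ arises in this way from exactly $D$ rays of $\g$. For $z\in A_\g\cap\CC$ we set
\[
\delta_\g(z):=\dist(z,K_\g),\qquad \rho_\g(z):=H_\g(z)/|\nabla H_\g(z)| .
\]

\begin{lem}\label{rho}\
\begin{enumerate}
\item\label{r1} $\rho_{\sigma^n\g}(f_{\g,n}(z))=|f_{\g,n}'(z)|\,\rho_\g(z)$.
\item\label{r2} $\frac12\delta_\g\le\rho_\g\le4\max\{1,H_\g/\pi\}\,\delta_\g$.
\item\label{r3} Along a ray of $\g$ we have $|z'(s)|=\rho_\g(z(s))$ and $|\frac{d}{ds}\log\rho_\g(z(s))|\le5$. Moreover, $c_0\le\rho_\g(z(0))\le4R$, where $c_0>0$ depends only on $\G$.
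\end{enumerate}
\end{lem}
\begin{proof}
Statement \ref{r1} follows from $H_{\sigma^n\g}\circ f_{\g,n}=(\deg f_{\g,n})H_\g$. The map $\chi(w)=\psi_\g(e^w)$ is a covering from the right half-plane onto $A_\g\cap\CC$, and $\rho_\g(\chi(w))=(\mathrm{Re}\,w)|\chi'(w)|$. So $1/\rho_\g$ is the hyperbolic density of $A_\g\cap\CC$, which is at most $2/\delta_\g$. The map $\chi$ is univalent on the disk with center $w$ and radius $r=\min\{\mathrm{Re}\,w,\pi\}$. The Koebe one-quarter theorem gives the upper bound in \ref{r2}, and the estimate $|\chi''/\chi'|\le4/r$ gives the bound $5$ in \ref{r3}. Finally, $|\psi_\g'(\zeta)|\ge(1-|\zeta|^{-2})\,\mathrm{cap}\,K_\g$ by the distortion theorem for exterior maps, and the capacities are bounded below.
\end{proof}

\subsection{Conformal maps and plane topology}
We use the following classical facts.

\begin{lem}\label{classical}\
\begin{enumerate}
\item\label{c1} {\rm(Riemann--Hurwitz.)} Let $F$ be a polynomial and $B\subset\CC$ a simply connected domain. The components of $F^{-1}(B)$ are simply connected. Their number is $\deg F-m$, where $m$ is the number of critical points in $F^{-1}(B)$, with multiplicity.
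\item\label{c2} {\rm(\cite[Section 1]{CJY}; cf.\ \cite[Theorem 5.2]{Po}.)} If $A_\g$ is a John domain, then there is $m>0$ such that $\delta_\g(z(s))\le\frac12\delta_\g(z(t))$ on every ray of $\g$ whenever $t\ge0$ and $s\ge t+m$.
\item\label{c3} {\rm(\cite[Theorems 4.5 and 9.3]{NV}.)} If a bounded Jordan domain $U$ is a John domain, then there is $M\geq1$ such that any $z_1,z_2\in\CC\setminus U$ are joined by a curve in $\CC\setminus U$ of diameter at most $M|z_1-z_2|$. Both sides of a quasicircle are John domains.
\item\label{c4} {\rm(\cite[Section 2.2]{Po}.)} Let $\varphi_k:\DD\to U_k\subset D(0,R)$ be conformal maps with $\inf_k\dist(\varphi_k(0),\partial U_k)>0$. Suppose that the sets $\CC\setminus U_k$ are uniformly locally connected. That is, for each $\epsilon>0$ there is $\eta>0$, independent of $k$, such that points of $\CC\setminus U_k$ at distance less than $\eta$ are joined in $\CC\setminus U_k$ by a curve of diameter less than $\epsilon$. Then $(\varphi_k)$ is equicontinuous on $\overline\DD$.
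\item\label{c5} {\rm(Torhorst, \cite[Chapter VI]{W}.)} Each complementary component of a locally connected continuum in $\CCI$ has locally connected boundary.
\item\label{c6} {\rm(\cite[Theorem 2.25]{Mc}.)} Let $\Omega'\subset\Omega$ be hyperbolic domains, with hyperbolic densities $\lambda_{\Omega'}$ and $\lambda_\Omega$. If $z\in\Omega'$ is within hyperbolic distance $\ell$ of $\Omega\setminus\Omega'$ in $\Omega$, then $\lambda_{\Omega'}(z)\ge\kappa\lambda_\Omega(z)$, where $\kappa>1$ depends only on $\ell$.
\end{enumerate}
\end{lem}

\begin{lem}\label{jordan}
If $J_\g$ is locally connected and $J_\g\subset\overline U$ for a component $U$ of $\inte K_\g$, then $J_\g$ is a Jordan curve.
\end{lem}
\begin{proof}
By Carath\'eodory's theorem, $\psi_\g$ extends continuously to $\partial\DD$. Suppose that two distinct radial lines have images landing at one point $p$. Together with $p$ and $\infty$, these images form a Jordan curve $\xi$. The map $\psi_\g$ is not constant on any arc of $\partial\DD$, so both sides of $\xi$ meet $J_\g$. Hence both sides meet $U$. This is impossible, since $U$ is connected and disjoint from $\xi$. Thus $\psi_\g$ is injective on $\partial\DD$.
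\end{proof}

\section{Proofs of the main results}\label{Proofs}
We prove Theorem~\ref{mainC} first, then Theorem~\ref{mainB}, and deduce the classification at the end. The first lemma transfers the John condition along the orbit of one sequence.

\begin{lem}\label{uniform}
Let $\g\in\GN$ and suppose that $A_\g$ is a John domain. Then there are $a>0$ and $B\ge1$ such that for all $n\ge0$, all rays $w$ of $\sigma^n\g$ and all $0\le t\le s$,
\begin{equation}\label{john}
\begin{split}
\rho_{\sigma^n\g}(w(s))&\le Be^{-a(s-t)}\rho_{\sigma^n\g}(w(t)),\\
|w(s)-w(t)|&\le B\rho_{\sigma^n\g}(w(t)).
\end{split}
\end{equation}
\end{lem}
\begin{proof}
By Lemma~\ref{classical}-\ref{c2} and Lemma~\ref{rho}, there are $C,a>0$ such that $\rho_\g(z(s))\le Ce^{-a(s-t)}\rho_\g(z(t))$ on all rays of $\g$. Let $F=f_{\g,n}$ and $D=\deg F$. Let $v_1,\dots,v_{D-1}$ be the finite critical values of $F$, listed with multiplicity. Factoring $F'$ and $F-y$ into linear factors gives
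\[
\prod_{F(z)=y}|F'(z)|=c_F\prod_{j=1}^{D-1}|y-v_j|,
\]
where $c_F>0$ does not depend on $y$. Write $\rho(s)=\rho_{\sigma^n\g}(w(s))$. We apply Lemma~\ref{rho}-\ref{r1} on each of the $D$ rays of $\g$ above $w$, and take the geometric mean. This yields
\begin{equation}\label{mean}
\frac{\rho(s)}{\rho(t)}\le Ce^{-a(s-t)}\prod_{j=1}^{D-1}\left|\frac{w(s)-v_j}{w(t)-v_j}\right|^{1/D}.
\end{equation}
Fix $t$ and put $Q(s)=1+4\rho(t)^{-1}\int_t^s\rho(u)\,du$. Since $v_j\in K_{\sigma^n\g}$, we have $|w(t)-v_j|\ge\rho(t)/4$. So each quotient in the product has modulus at most $Q(s)$, and (\ref{mean}) gives $Q'(s)\le4Ce^{-a(s-t)}Q(s)$. Therefore $Q\le e^{4C/a}$. This proves the second inequality in (\ref{john}), and the first then follows from (\ref{mean}).
\end{proof}

Given a ray $z$ of $\g$, we use the following notation for $j\ge0$:
\[
s_j:=\log\deg f_{\g,j},\qquad z_j(s):=f_{\g,j}(z(s)),\qquad \rho_j(s):=\rho_{\sigma^j\g}(z_j(s)).
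\]
For $s\in\mathbb R$, let $I(s)$ be the family of pairs $i=(j,c)$ such that $s_{j+1}\le s$ and $c$ is a finite critical point of $\g_{j+1}$, repeated according to multiplicity. For $i\in I(s)$ we set
\[
u_i(s):=\frac{\rho_j(s)}{|z_j(s)-c|}.
\]
Since $c\in K_{\sigma^j\g}$, Lemma~\ref{rho}-\ref{r2} gives $u_i(s)\le4$. The next lemma is the main step towards Theorem~\ref{mainC}.

\begin{lem}\label{sum}
Suppose that $A_\g$ is a John domain. Then there is $M$ such that $S(s):=\sum_{i\in I(s)}u_i(s)\le M$ for all rays of $\g$ and all $s$.
\end{lem}
\begin{proof}
Let $a,B$ be as in Lemma~\ref{uniform}. Call $i\in I(s)$ {\em close at $s$} if $u_i(s)\ge1/(2B)$, and let $N(s)$ be the number of such $i$. Fix a ray and a number $s^*$. Let $S^*$ and $N^*$ be the suprema of $S(s)$ and $N(s)$ over $s\le s^*$; they are finite. Note that
\begin{equation}\label{count}
\sharp\bigl(I(s)\setminus I(s-L)\bigr)\le d(1+L/\log2)\qquad(L>0).
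\end{equation}
Below, $C_1$ and $C_2$ depend only on $a$, $B$ and $d$.

\smallskip\noindent Claim 1: $S^*\le C_1+8N^*$.

Choose $L$ with $2Be^{-aL}=1/2$. Let $t=s-L$ and $i=(j,c)\in I(t)$. By (\ref{john}),
\[
\frac1{u_i(t)}\le\frac{|z_j(t)-z_j(s)|+|z_j(s)-c|}{\rho_j(t)}\le B+\frac{Be^{-aL}}{u_i(s)}.
\]
If $i$ is not close at $t$, then $B<1/(2u_i(t))$, and so $u_i(s)\le u_i(t)/2$. Hence
\[
S(s)\le4\,\sharp(I(s)\setminus I(t))+4N(t)+S(t)/2 .
\]
Taking suprema and using (\ref{count}), we obtain Claim 1.

\smallskip\noindent Claim 2: $N^*\le C_2+S^*/16$.

This time choose $L$ with $aL-\log(8B^2)=16B$, and let $t=s-L$. By (\ref{count}) we may assume $t\ge0$. For $i=(j,c)\in I(t)$, put
\[
\ell_i:=\log\frac{|z_j(t)-c|}{|z_j(s)-c|}.
\]
By (\ref{john}), $|z_j(s)-c|\le(1+Bu_i(t))|z_j(t)-c|$. So $\ell_i\ge-Bu_i(t)$ for every $i$. If $i$ is close at $s$, then
\[
|z_j(s)-c|\le2B\rho_j(s)\le2B^2e^{-aL}\rho_j(t)\le8B^2e^{-aL}|z_j(t)-c|,
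\]
so that $\ell_i\ge16B$. On the other hand, let $n$ be the largest integer with $s_n\le t$. The chain rule and Lemma~\ref{rho} give
\[
\sum_{i\in I(t)}\ell_i=\log\frac{|f_{\g,n}'(z(t))|}{|f_{\g,n}'(z(s))|}
=\log\frac{\rho_n(t)\rho_0(s)}{\rho_n(s)\rho_0(t)}\le10L .
\]
Thus the number $N'$ of $i\in I(t)$ which are close at $s$ satisfies $16BN'\le10L+BS(t)$. Together with (\ref{count}), this proves Claim 2.

\smallskip
The two claims give $S^*\le2C_1+16C_2$, independently of the ray and of $s^*$.
\end{proof}

We can now show that the John condition implies semi-hyperbolicity along one sequence. No recurrence of the sequence is needed.

\begin{prop}\label{degree}
Let $\g\in\GN$ and suppose that $A_\g$ is a John domain. Then there are $r>0$ and $N\in\NN$ such that for all $n$ and all $y\in J_{\sigma^n\g}$, the map $f_{\g,n}$ has degree at most $N$ on each component of $f_{\g,n}^{-1}(D(y,r))$.
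\end{prop}
\begin{proof}
Each such component contains a point $x\in J_\g$ with $f_{\g,n}(x)=y$. By (\ref{john}), the rays of $\g$ converge uniformly, so $x$ is the landing point of a ray $z$. Put $t=s_n$. For $0\le j\le n$, put $x_j=f_{\g,j}(x)$ and $r_j=\rho_j(t)$. Then $|x_j-z_j(t)|\le Br_j$. For $j<n$ and $w\in D(x_j,r_j)$, factoring $\g_{j+1}'$ gives
\[
|\g_{j+1}'(w)|\le|\g_{j+1}'(z_j(t))|\prod_c\bigl(1+(B+1)u_{(j,c)}(t)\bigr)
\le\frac{r_{j+1}}{r_j}\exp\Bigl((B+1)\sum_cu_{(j,c)}(t)\Bigr).
\]
Let $\eta=e^{-(B+1)M}$, with $M$ from Lemma~\ref{sum}. By induction, $f_{\g,j}$ maps $D(x,\eta r_0)$ into $D(x_j,\eta_jr_j)$ for $j\le n$, where
\[
\eta_j=\eta\exp\Bigl((B+1)\sum_{i\in I(s_j)}u_i(t)\Bigr)\le1 .
\]
Since $r_n\le4R$, the function $\Phi(\zeta):=f_{\g,n}(x+\eta r_0\zeta)-y$ satisfies $\Phi(0)=0$ and $|\Phi|\le4R$ on $\DD$.

Choose $m>0$ with $B^2e^{-am}\le\eta/2$. By (\ref{john}), $z(t+m)=x+\eta r_0\zeta_0$ for some $\zeta_0$ with $|\zeta_0|\le1/2$. By Lemma~\ref{rho} and (\ref{john}),
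\[
|\Phi'(\zeta_0)|=\eta r_0\frac{\rho_n(t+m)}{\rho_0(t+m)}\ge\frac\eta Be^{-5m}c_0 .
\]
So $\Phi$ belongs to a compact family of non-constant holomorphic functions on $\DD$, and this family does not depend on $n$ or $x$. By compactness and Rouch\'e's theorem, there are $r>0$ and $N$ with the following property. For each $\Phi$ in the family there is a circle in $\DD$ centered at $0$, on which $|\Phi|>r$, and inside which $\Phi$ has at most $N$ zeros. The component of $\Phi^{-1}(D(0,r))$ containing $0$ lies inside this circle, so $\Phi$ has degree at most $N$ on it.
\end{proof}

Next we turn to the bounded side. The count of inverse branches in Claim 1 below is a version of a well-known argument (cf.\ \cite{Ly}).

\begin{lem}\label{inside}
Let $\g\in\mathcal D$. Suppose that $J_\g$ is a Jordan curve and that $U:=\inte K_\g$ is a John domain. Then $J_\omega$ is a Jordan curve for every $\omega\in\GN$.
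\end{lem}
\begin{proof}
Suppose first that every element of $G$ has only one finite critical value. Then each $h\in\G$ has the form $a_h(z-b_h)^{d_h}+v_h$. By considering $\tilde h\circ h$, we get $v_h=b_{\tilde h}$ for all $h,\tilde h\in\G$. So all the points $b_h,v_h$ coincide, and every $J_\omega$ is a round circle.

Now suppose that some $g=h_l\circ\dots\circ h_1$, with $h_i\in\G$, has two distinct finite critical values. Let $3r$ be their distance, and let $N=\deg g$. Fix $\omega$. Choose $m_k$ with $\sigma^{m_k}\g\to(h_1,\dots,h_l,\omega_1,\omega_2,\dots)$, and put
\[
g_k=f_{\sigma^{m_k}\g,l},\qquad F_k=g_k\circ f_{\g,m_k},\qquad U_k=\inte K_{\sigma^{m_k+l}\g}.
\]
Each $U_k$ is a Jordan domain by Lemma~\ref{basic}-\ref{b5}, and $F_k^{-1}(U_k)=U$. We consider only those large $k$ for which $g_k$ has degree $N$ and has two finite critical values more than $2r$ apart.

\smallskip\noindent Claim 1: For every disk $\Delta$ of radius $r$, there is a component $W$ of $F_k^{-1}(\Delta)$ on which $F_k$ has degree at most $N$.

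By Lemma~\ref{classical}-\ref{c1}, $g_k^{-1}(\Delta)$ has at least two components. Let $D=\deg f_{\g,m_k}$. For one of these components, say $\Delta'$, the set $f_{\g,m_k}^{-1}(\Delta')$ contains at most $(D-1)/2$ critical points of $f_{\g,m_k}$. It therefore has more than $D/2$ components, and $f_{\g,m_k}$ is univalent on one of them. This proves Claim 1.

\smallskip\noindent Claim 2: The sets $\CC\setminus U_k$ are uniformly locally connected.

Let $w_1,w_2\in\CC\setminus U_k$ be distinct, and suppose that $\epsilon:=(|w_1-w_2|/r)^{1/N}$ is small. Take $W$ from Claim 1 for $\Delta=D(w_1,r)$. Take a conformal map $\varphi:\DD\to W$ with $F_k(\varphi(0))=w_1$. Then $b=(F_k\circ\varphi-w_1)/r$ is a Blaschke product of degree at most $N$ with $b(0)=0$. The product of the moduli of the solutions of $b(\zeta)=(w_2-w_1)/r$ equals $\epsilon^N$, so some solution has $|\zeta|\le\epsilon$. By the Koebe distortion theorem, $|\varphi(\zeta)-\varphi(0)|\le4\epsilon|\varphi'(0)|$.

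By Lemma~\ref{classical}-\ref{c3}, the points $\varphi(0)$ and $\varphi(\zeta)$ are joined by a curve in $\CC\setminus U$ of diameter at most $4M\epsilon|\varphi'(0)|$. By the one-quarter theorem, this curve lies in $\varphi(D(0,17M\epsilon))$. Its image under $F_k$ joins $w_1$ to $w_2$ in $\CC\setminus U_k$, and lies in $D(w_1,17Mr\epsilon)$ by the Schwarz lemma. This proves Claim 2.

\smallskip\noindent Claim 3: The domains $U_k$ contain disks of a radius independent of $k$.

Suppose that their inradii tend to $0$ along a subsequence. Take distinct points $x,y\in J_\omega$, and let $\xi$ be the circle with center $x$ and radius $|x-y|/2$. Approximate finely spaced points of $\xi$ by points of $\CC\setminus U_k$, and join consecutive ones by Claim 2. For large $k$ we obtain a closed curve in $\CC\setminus U_k$ uniformly close to $\xi$. It has winding number $1$ near $x$ and $0$ near $y$. But $U_k$ is connected, and by Lemma~\ref{basic}-\ref{b2} it contains points near $x$ and points near $y$. This contradiction proves Claim 3.

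\smallskip
By Lemma~\ref{classical}-\ref{c4}, a subsequence of suitable conformal maps $\DD\to U_k$ converges uniformly on $\overline\DD$. The limit $\varphi_\infty$ is univalent in $\DD$ by Claim 3. The set $X=\varphi_\infty(\overline\DD)$ is a locally connected continuum. We have $X\subset K_\omega$, and $J_\omega\subset X$ by Lemma~\ref{basic}-\ref{b2}. So $A_\omega$ is a component of $\CCI\setminus X$, and $J_\omega$ is locally connected by Lemma~\ref{classical}-\ref{c5}. Finally, we apply Lemma~\ref{jordan} to the component of $\inte K_\omega$ containing $\varphi_\infty(\DD)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{mainC}:}
If $G$ is semi-hyperbolic, then $A_\g$ is a John domain by \cite[Theorem 1.12]{S06}. Conversely, suppose that $A_\g$ is a John domain, and take $r,N$ from Proposition~\ref{degree}. Let $y\in J(G)$ and $g=h_l\circ\dots\circ h_1$, with $h_i\in\G$. By Lemma~\ref{basic}-\ref{b3}, there is $\omega$ with $\dist(y,J_\omega)<r/4$. Choose $m_k$ with $\sigma^{m_k}\g\to(h_1,\dots,h_l,\omega_1,\omega_2,\dots)$. Then $g_k:=f_{\sigma^{m_k}\g,l}\to g$. By Lemma~\ref{basic}-\ref{b2}, for large $k$ there is $y_k\in J_{\sigma^{m_k+l}\g}$ with $|y_k-y|<r/4$.

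Since $f_{\g,m_k+l}=g_k\circ f_{\g,m_k}$ and degrees multiply, $g_k$ has degree at most $N$ on each component of $g_k^{-1}(D(y_k,r))$. A component $W$ of $g^{-1}(D(y,r/2))$ lies in one of these for large $k$. By Hurwitz's theorem, $g$ has degree at most $N$ on $W$. As $J(G)$ is a compact subset of $\CC$, it follows that $G$ is semi-hyperbolic. This proves statement \ref{C1}.

Statement \ref{C2} is Lemma~\ref{inside}. For statement \ref{C3}, suppose that $J_\g$ is a quasicircle. Both of its sides are John domains. By statements \ref{C1} and \ref{C2}, $G$ is semi-hyperbolic and every $J_\omega$ is a Jordan curve. So $G$ is in class (I) of Theorem~\ref{sumi}. The converse is trivial.
\qed

\medskip
We now prepare the proof of Theorem~\ref{mainB}. Let $\g\in\GN$ and $r>0$. We call a time $n\ge0$ {\bf $r$-good} for $\g$ if $D(v,r)\subset K_{\sigma^n\g}$ for every $v\in CV^*(f_{\g,n})$. A sequence for which all times are $r$-good is hyperbolic (Comerford \cite{Co}). We need only a positive proportion of such times.

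\begin{prop}\label{holder}
If for some $r>0$ the $r$-good times for $\g$ have positive lower density, then $A_\g$ is a H\"older domain.
\end{prop}
\begin{proof}
We may assume $r\le R/2$. Let $\Omega_n=D(0,R)\setminus CV^*(f_{\g,n})$, with hyperbolic density $\lambda_n$, and let $\Omega_n'=\g_{n+1}^{-1}(\Omega_{n+1})$. Then $\Omega_n'\subset\Omega_n\cap D(0,R/2)$, and $\g_{n+1}:\Omega_n'\to\Omega_{n+1}$ is a covering. Hence
\begin{equation}\label{schwarz}
\lambda_{n+1}(\g_{n+1}(w))\,|\g_{n+1}'(w)|=\lambda_{\Omega_n'}(w)\ge\lambda_n(w)\qquad(w\in\Omega_n').
\end{equation}

Let $n$ be $r$-good and $w\in\Omega_n'\cap A_{\sigma^n\g}$. Follow a path in $A_{\sigma^n\g}$ from $w$ until it first meets the circle $\{|z|=R/2\}\subset\Omega_n\setminus\Omega_n'$. This path stays at distance at least $r$ from $\partial\Omega_n$. Consider the closed squares of a grid of mesh $r/4$ which meet the path. Their number is bounded in terms of $R/r$, and their union is connected and at distance at least $r/2$ from $\partial\Omega_n$. So the hyperbolic distance in $\Omega_n$ from $w$ to $\Omega_n\setminus\Omega_n'$ is bounded in terms of $R/r$. By Lemma~\ref{classical}-\ref{c6}, for such $n$ and $w$ the right side of (\ref{schwarz}) can be multiplied by a constant $\kappa>1$.

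Now let $z\in A_\g$ with $H_\g(z)\le1$. Put $z_j=f_{\g,j}(z)$, and let $n$ be the last time with $|z_n|<R/2$. Then $z_j\in\Omega_j'$ for $j<n$. Let $k(n)$ be the number of $r$-good times less than $n$. We obtain
\[
\lambda_n(z_n)|f_{\g,n}'(z)|\ge\kappa^{k(n)}\lambda_0(z)\ge2\kappa^{k(n)}/R .
\]
Also $\dist(z_n,\partial\Omega_n)\ge\frac12\delta_{\sigma^n\g}(z_n)$. So $\lambda_n(z_n)\rho_{\sigma^n\g}(z_n)$ is bounded by a constant, by Lemma~\ref{rho}-\ref{r2}. Lemma~\ref{rho}-\ref{r1} now gives $\rho_\g(z)\le C\kappa^{-k(n)}$.

Since $H_{\sigma^{n+1}\g}(z_{n+1})>1$, we have $H_\g(z)>d^{-n-1}$. By the density assumption, there are thus $C'>0$ and $0<b<1$, independent of $z$, with $\rho_\g(z)\le C'H_\g(z)^b$. This means that $|\psi_\g'(\zeta)|=O((|\zeta|-1)^{b-1})$ as $|\zeta|\to1$. The Hardy--Littlewood criterion finishes the proof.
\end{proof}

In the next four lemmas we fix $\tau$ with support $\G$ and {\em assume} (F). We write $\PP$ and $\EE$ for probability and expectation. For $z\in P$ we put $z_n=f_{\g,n}(z)\in P$ and
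\[
X(\g,z):=\sup_{n\ge0}|f_{\g,n}'(z)|.
\]

\begin{lem}\label{moment}
For each $z\in P$ we have $z\in\inte K_\g$ almost surely. Moreover, there is $0<q\le1$ such that $C_*:=\sup_{z\in P}\EE\,X(\g,z)^{2q}<\infty$.
\end{lem}
\begin{proof}
The function $\phi(z)=\PP(z\in\inte K_\g)$ is lower semicontinuous by Fatou's lemma, and it is positive on $P$ by (F). So $\min_P\phi>0$. For $z\in P$ we have $\phi(z_n)=\PP(z\in\inte K_\g\mid\g_1,\dots,\g_n)$. By L\'evy's zero-one law, this converges almost surely to the indicator of the event $\{z\in\inte K_\g\}$. Hence that event has probability one.

By compactness of $P$, there is now $0<r<1$ such that $\PP(D(z,r)\subset K_\g)\ge1/2$ for all $z\in P$. On this event $X(\g,z)\le M:=R/r$, by Cauchy's estimate. Let $\Lambda\ge1$ be a bound for $|h'|$ on $P$, for all $h\in\G$. Let $T$ be the first $n$ with $|f_{\g,n}'(z)|>M$. Then $\PP(T<\infty)\le1/2$. If $T<\infty$, then $X(\g,z)\le\Lambda M\,X(\sigma^T\g,z_T)$. By the strong Markov property and induction, $\PP(X(\g,z)>(\Lambda M)^k)\le2^{-k}$ for all $k\geq 0$ and $z\in P$. So any sufficiently small $q$ will do.
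\end{proof}

\begin{lem}\label{small}
For each $z\in P$ we have $\inf_{g\in G}|g'(z)|=0$.
\end{lem}
\begin{proof}
Suppose that $|g'(z)|\ge c>0$ for all $g\in G$. Let $L\subset P$ be the set of accumulation points of $(z_n)$. Apply the conditional Borel--Cantelli lemma to countable bases of $\CC$ and of the spaces $\G^l$. It shows that almost every $\g$ has the following property: for all $y\in L$ and $(h_1,\dots,h_l)\in\G^l$, there are $n_k\to\infty$ with
\begin{equation}\label{recur}
z_{n_k}\to y,\qquad(\g_{n_k+1},\dots,\g_{n_k+l})\to(h_1,\dots,h_l).
\end{equation}
By Lemma~\ref{moment}, we can fix such a $\g$ and an $r>0$ with $D(z,r)\subset K_\g$. The maps $f_{\g,n}$ are bounded by $R$ on $D(z,r)$, and $c\le|f_{\g,n}'(z)|\le R/r$. So there is $c'>0$ with $D(z_n,c')\subset f_{\g,n}(D(z,r))\subset K_{\sigma^n\g}$ for all $n\geq1$. Passing to the limit in (\ref{recur}), we get
\begin{equation}\label{Lprop}
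g(L)\subset L,\qquad|g'(y)|\ge cr/R,\qquad D(y,c')\subset\hat K(G)\qquad(g\in G,\ y\in L).
\end{equation}

Only finitely many components of $\inte\hat K(G)$ meet $L$. They are simply connected by the maximum principle, and each $g\in G$ maps each of them into one of them. Let $\mathcal V$ be a minimal non-empty invariant family of these components. Then for all $V,V'\in\mathcal V$, some element of $G$ maps $V$ into $V'$. In particular, $G_V:=\{g\in G\mid g(V)\subset V\}$ is not empty.

\smallskip\noindent Claim: The elements of $G_V$ act on $V$ as hyperbolic rotations about a common point.

Each $g\in G_V$ maps the non-empty compact set $L\cap V$ into itself. By the Denjoy--Wolff theorem, $g$ has a fixed point in $V$. This point is not attracting, by (\ref{Lprop}), so $g$ is an automorphism of $V$. An isometry of a compact metric space into itself is onto. Thus $g(L\cap V)=L\cap V$, and $g$ fixes the center of the smallest hyperbolic disk containing $L\cap V$. This proves the claim.

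\smallskip
By the claim, the elements of $G_V$ commute. So they have a common filled-in Julia set $K(V)$. Suppose that $g\in G$ maps $V$ into $V'$, and take $\tilde g\in G$ mapping $V'$ into $V$. From $g\circ(\tilde g\circ g)^n=(g\circ\tilde g)^n\circ g$ we get $K(V)=g^{-1}(K(V'))$.

Hence, for any $\omega\in\GN$, there are $V_n\in\mathcal V$ with $K(V)=f_{\omega,n}^{-1}(K(V_n))$. This shows that $K(V)\subset K_\omega$. The Green functions of these sets satisfy $H_{K(V)}=(\deg f_{\omega,n})^{-1}H_{K(V_n)}\circ f_{\omega,n}$. The right side tends to $0$ on $K_\omega$, since $\mathcal V$ is finite. Therefore $K_\omega=K(V)$ for every $\omega$.

Finally, any $g\in G_V$ has a Siegel disk containing $V$. Its boundary lies in the closure of the critical orbits of $g$ (\cite[Theorem 11.17]{M}), and so in $P$. It also lies in $\partial K(V)=J_\omega$ for every $\omega$. This contradicts (F).
\end{proof}

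We next obtain local contraction on average, a property familiar from the theory of iterated random functions (cf.\ \cite{St}).

\begin{lem}\label{contract}
There are $N\in\NN$ and $r_0>0$ such that
\[
\EE\sup_{|w-z|\le r_0}|f_{\g,N}'(w)|^q\le\frac12\qquad\text{for all }z\in P.
\]
\end{lem}
\begin{proof}
Let $\eta>0$. By Lemma~\ref{small} and compactness of $P$, there are $m\in\NN$ and $p>0$ such that $\PP(\min_{1\le k\le m}|f_{\g,k}'(z)|<\eta)\ge p$ for all $z\in P$. Let $T$ be the first time of the form $lm+k$, with $l\ge0$ and $1\le k\le m$, at which $|f_{\sigma^{lm}\g,k}'(z_{lm})|<\eta$. This is a stopping time, and $\PP(T>n)\le(1-p)^{\lfloor n/m\rfloor}$. If $T\le n$, then
\[
|f_{\g,n}'(z)|\le\eta\,X(\g,z)\,X(\sigma^T\g,z_T).
\]
Lemma~\ref{moment} and the Cauchy--Schwarz inequality give
\[
\EE|f_{\g,n}'(z)|^q\le\eta^qC_*+\bigl(C_*(1-p)^{\lfloor n/m\rfloor}\bigr)^{1/2}.
\]
Choose first $\eta$ and then $n=N$ so that the right side is at most $1/4$. The existence of $r_0$ follows by uniform continuity, since $\G^N$ and $P$ are compact.
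\end{proof}

The following lemma is the main step towards Theorem~\ref{mainB}. The difficulty is that the number of critical values of $f_{\g,n}$ may grow with $n$, and all of them must avoid the Julia set at the same time.

\begin{lem}\label{density}
There is $\epsilon>0$ such that for almost every $\g$, the $\epsilon$-good times have positive lower density.
\end{lem}
\begin{proof}
Extend $\g$ to a two-sided i.i.d.\ sequence, and group the maps into blocks $b_k=\g_{kN}\circ\dots\circ\g_{(k-1)N+1}$, $k\in\mathbb Z$. The set $K_\g$ depends only on the $b_k$ with $k\ge1$. Suppose that $y_j\in P$ depends only on the $b_k$ with $k\le j$. For $k>j$, put
\[
y_k=b_k(y_{k-1}),\qquad L_k=\sup_{|w-y_{k-1}|\le r_0}|b_k'(w)| .
\]
By Lemma~\ref{contract} and successive conditioning,
\begin{equation}\label{prod}
\EE(L_{j+1}\cdots L_{j+t})^q\le2^{-t}.
\end{equation}

\smallskip\noindent Claim 1: $\PP(D(z,s)\not\subset K_\g)\le(s/r_0)^q$ for all $z\in P$ and $0<s\le r_0$.

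Take $j=0$ and $y_0=z$. If $sL_1\cdots L_k\le r_0$ for all $k\ge1$, then by induction $b_k\circ\dots\circ b_1$ maps $D(z,s)$ into the disk with center $y_k$ and radius $sL_1\cdots L_k$. In that case $D(z,s)\subset K_\g$. By (\ref{prod}) and Markov's inequality, the opposite event has probability at most $\sum_{k\ge1}2^{-k}(s/r_0)^q$. This proves Claim 1.

\smallskip
Fix a finite set $Y\subset P$ such that each point of $P$ is within $r_0$ of $Y$. Put $Y_k=Y\cup CV^*(b_k)$; it has at most $m:=\sharp Y+d^N$ points. For $t\ge0$, let
\[
Z_t:=Y_0\cup\bigcup_{l=1}^tb_0\circ\dots\circ b_{-l+1}(Y_{-l}),\qquad
\Delta_t:=\max_{z\in Z_{t+1}}\dist(z,Z_t).
\]
The sets $Z_t\subset P$ increase with $t$, they are independent of $K_\g$, and $\sharp Z_t\le m(t+1)$.

\smallskip\noindent Claim 2: $\EE\Delta_t^q\le mr_0^q2^{-t}$.

Take $y_{-t-1}\in Y_{-t-1}$, with its orbit $y_k$ and the numbers $L_k$. We construct companion points $w_k$ for $-t\le k\le0$. Let $w_{-t}\in Y$ be within $r_0$ of $y_{-t}$. If $b_k(w_{k-1})$ is within $r_0$ of $y_k$, let $w_k=b_k(w_{k-1})$. Otherwise let $w_k$ be a point of $Y$ within $r_0$ of $y_k$. The second choice only reduces the distance, so in both cases
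\[
|w_k-y_k|\le\min\{r_0,\ L_k|w_{k-1}-y_{k-1}|\}.
\]
By construction $w_0\in Z_t$. Hence $\dist(y_0,Z_t)\le r_0L_{-t+1}\cdots L_0$. Using (\ref{prod}) and summing over the points of $Y_{-t-1}$, we obtain Claim 2.

\smallskip
For a large integer $T$, define $\epsilon$ by $(\epsilon/r_0)^q=2^{-T/2}$. Since $q\le1$, Claim 2 gives
\[
\PP\Bigl(\sum_{t\ge T}\Delta_t>\epsilon\Bigr)\le\epsilon^{-q}\sum_{t\ge T}\EE\Delta_t^q\le2m2^{-T/2}.
\]
Claim 1 and independence give
\[
\PP\bigl(D(z,2\epsilon)\not\subset K_\g\text{ for some }z\in Z_T\bigr)\le2m(T+1)2^{-T/2}.
\]
Fix $T$ so that these two bounds have sum less than one. Then the event
\[
\mathcal E=\Bigl\{D(z,\epsilon)\subset K_\g\text{ for all }z\in\bigcup_tZ_t\Bigr\}
\]
has positive probability. By the ergodic theorem, almost surely the shifted sequence $(b_{j+k})_j$ lies in $\mathcal E$ for a set of $k\ge1$ of density $\PP(\mathcal E)$. For such $k$, the time $kN$ is $\epsilon$-good, because
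\[
CV^*(f_{\g,kN})=\bigcup_{j=1}^kb_k\circ\dots\circ b_{j+1}(CV^*(b_j)).\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem~\ref{mainB}:}
By Lemma~\ref{density} and Proposition~\ref{holder}, almost every $A_\g$ is a H\"older domain. Then $J_\g$ is a continuous image of the circle, and so it is locally connected.

For the last assertion we count components as in \cite[Section 4]{SIII}. Let $n(\g)$ be the number of components of $\inte K_\g$. By Lemma~\ref{moment}, $n(\g)\ge1$ almost surely. The map $\g_1$ induces a surjection from the components of $\inte K_\g$ to those of $\inte K_{\sigma\g}$. So $n(\sigma\g)\le n(\g)$, and by ergodicity $n(\g)$ is almost surely constant.

Suppose that this constant is finite. Then the surjection is almost surely a bijection, so each component of $\inte K_{\sigma\g}$ has connected preimage under $\g_1$. By Lemma~\ref{classical}-\ref{c1}, each of them contains $CV^*(\g_1)$. So there is only one component. By Lemma~\ref{basic}-\ref{b1} and Lemma~\ref{jordan}, $J_\g$ is then almost surely a Jordan curve.
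\qed

\medskip
One more lemma is needed for the classification.

\begin{lem}\label{separate}
Let $\tau$ have support $\G$. Suppose that for some $\beta\in\GN$, the set $E=\{\alpha\mid J_\beta<J_\alpha\}$ has positive measure. Then {\rm(F)} holds, and almost every $J_\g$ is a Jordan curve.
\end{lem}
\begin{proof}
For $\alpha\in E$, some component $U(\alpha)$ of $\inte K_\alpha$ contains $K_\beta\supset P$. This gives (F). For almost every $\g$, the set $J_\g$ is locally connected by Theorem~\ref{mainB}, and the set $\mathcal N=\{n\mid\sigma^n\g\in E\}$ is infinite.

For $n\in\mathcal N$, the set $U=f_{\g,n}^{-1}(U(\sigma^n\g))$ is connected, by Lemma~\ref{classical}-\ref{c1}. It is thus the component of $\inte K_\g$ containing $P$, and it does not depend on $n$. Suppose that $x\in J_\g\setminus\overline U$. On a disk around $x$, the maps $f_{\g,n}$ with $n\in\mathcal N$ omit $K_\beta$, so they form a normal family. But they are bounded at $x$, and they tend to $\infty$ on a non-empty open subset of the disk. This is impossible. Hence $J_\g\subset\overline U$, and Lemma~\ref{jordan} applies.
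\end{proof}

\noindent{\bf Proof of Corollary~\ref{maincor}:}
If $J(G)$ is disconnected, then two of the connected sets $\hat J_\g$ are disjoint, by Lemma~\ref{basic}-\ref{b3}. If $\hat J_\alpha\cap\hat J_\beta=\emptyset$, then by the definition of $\hat J$ we have $J_{\alpha'}\cap J_{\beta'}=\emptyset$ for all $(\alpha',\beta')$ near $(\alpha,\beta)$. So each of the three hypotheses implies the last one. By Lemma~\ref{basic}-\ref{b4}, symmetry and Fubini's theorem, the last one implies the hypothesis of Lemma~\ref{separate}. That lemma and Theorem~\ref{mainB} give the conclusion.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{mainA}:}
The three statements exclude each other. Let $\mathcal J$ be the set of $\g$ for which $J_\g$ is a Jordan curve. It is measurable, since $\g\mapsto J_\g$ is Borel by Lemma~\ref{basic}-\ref{b2}, and the Jordan curves form an analytic subset of the space of compact sets. By Lemma~\ref{basic}-\ref{b5}, $\mathcal J\subset\sigma^{-1}(\mathcal J)$. So $\tilde\tau(\mathcal J)$ is $0$ or $1$.

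If $\tilde\tau(\mathcal J)=0$, then none of the hypotheses of Corollary~\ref{maincor} can hold. This is statement \ref{A3}.

Suppose that $\tilde\tau(\mathcal J)=1$ and that statement \ref{A1} fails. If $G$ is semi-hyperbolic, then some $J_\omega$ is not a Jordan curve, by Theorem~\ref{sumi}. Therefore Theorem~\ref{mainC} gives all the assertions of statement \ref{A2}, for every $\g\in\mathcal J\cap\mathcal D$.
\qed

\section{Construction of examples}\label{Const}
We first show that any polynomial with connected Julia set and a bounded Fatou component can serve as a generator in Corollary~\ref{maincor}.

\begin{prop}\label{construct}
Let $h_1\in\mathrm{Poly}_{\deg\ge2}$ have connected Julia set, and let $b$ be an interior point of its filled-in Julia set. Let $h_2(z)=a(z-b)^3+b$, where $a\ne0$ is small enough, and let $\tau$ have support $\{h_1,h_2\}$. Then for almost every $\g$ the following hold.
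\begin{enumerate}
\item $J_\g$ is a Jordan curve and $A_\g$ is a H\"older domain.
\item If $h_1$ is not semi-hyperbolic, then $A_\g$ is not a John domain.
\item If the Julia set of $h_1$ is not a Jordan curve, then $\inte K_\g$ is not a John domain.
\end{enumerate}
\end{prop}
\begin{proof}
By \cite[Lemma 5.1]{SIII}, for small $a\neq0$ the semigroup $G$ generated by $h_1$ and $h_2$ belongs to $\mathcal G$, and $J(G)$ is disconnected. If $G$ is semi-hyperbolic, then so is $h_1$. Now apply Corollary~\ref{maincor} and Theorem~\ref{mainC}.
\end{proof}

A polynomial with a Siegel disk is not semi-hyperbolic, and its Julia set is not a Jordan curve. So Proposition~\ref{construct} contains Example~\ref{exsiegel}. It applies equally to a polynomial with connected Julia set, a Cremer point and a finite attracting cycle. The Julia set of such a polynomial is not locally connected.

\medskip
\noindent{\bf Proof of the assertions in Example~\ref{exlog}:}
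Both maps send $[0,1]$ into itself and have their finite critical values there. So $G\in\mathcal G$. For $\beta=(h_1,h_1,\dots)$ we have $K_\beta=J_\beta=[0,1]$. Hence $\hat K(G)=[0,1]\subset J(G)$. Put $\Pi_n=f_{\g,n}'(0)$. Then $\log\Pi_n$ is a random walk with steps $\pm\log4$ and drift $(1-2p)\log4$.

Let $p\le1/2$. Then $(\Pi_n)$ is almost surely unbounded, so $0\in J_\g$. Consequently, almost surely $0\in J_{\sigma^n\g}$ for all $n$. If $\g_n=h_1$, then $0=\g_{n+1}(h_1(1/2))$ is a critical value of $f_{\g,n+1}$. By Lemma~\ref{basic}-\ref{b5}, almost no $J_\g$ is a Jordan curve. So statement \ref{A3} holds.

Let $p>1/2$. Almost surely there is $n$ with $\sum_{k\ge n}\Pi_k\le1/10$. We have $0\le f_{\g,n}\le\Pi_n$ on $[0,1]$, so $|f_{\g,n}|\le2\Pi_n$ on a complex neighborhood $W$ of $[0,1]$. For $w\in W$, the points $w_k=f_{\g,k}(w)$ satisfy
\[
\frac{|w_{k+1}|}{\Pi_{k+1}}\le\frac{|w_k|}{\Pi_k}(1+|w_k|).
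\]
Since $2e^{4/10}<4$, induction gives $|w_k|\le4\Pi_k$ for all $k\ge n$. So $W\subset K_\g$, and $J_\beta<J_\g$ almost surely. By Lemma~\ref{separate}, (F) holds and almost every $J_\g$ is a Jordan curve. Since $J_\beta$ is not a Jordan curve, statement \ref{A2} holds.

The semigroup is not in class (I), because $J_\beta$ is a segment. It is not in class (II), by the case $p\le1/2$. It is not in class (III), because $J_\beta<J_\g$ for some $\g$.

Finally, fix an open disk $\Delta$. The set $\{\g\mid\Delta\subset K_\g\}$ is closed. If it contained a cylinder, then some $g\in G$ would map $\Delta$ into $\hat K(G)=[0,1]$, which is impossible. Letting $\Delta$ run through a countable base, we see that $K_\g$ has empty interior for a residual set of $\g$.
\qed

\end{document}
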